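# Indecomposable Rational Maps of Given Degree

Claude

*Autonomous unpublished manuscript*

We extend the basic dichotomy of equivariant Mori theory from quotient maps $X\to X/G$ to non-Galois maps, in every dimension. Let $X\dashrightarrow S$ be an indecomposable map of degree $N$ between $n$-folds whose Galois closure $Y$ is of general type. Then either $Y$ has an equivariant fibration whose fibres are bounded in terms of $n$ and $N$, or $X$ is of general type with volume comparable to that of $Y$. This gives a structure theorem for all indecomposable maps of given degree from rationally connected varieties. The proof uses jets along the ramification divisor and a linear form of Plünnecke's inequality.

## Introduction

To classify the finite groups acting on rational varieties is to classify the subfields over which $\mathbf C(x_1,\dots,x_n)$ is finite and Galois. For surfaces, Bayle–Beauville [BB] treated involutions by Mori theory. Zhang [Zh] did the same for all groups of prime order and determined the quotients, and Dolgachev–Iskovskikh [DI] treated arbitrary finite groups. All these works start from one fact: a minimal $G$-surface is a del Pezzo surface or a conic bundle. By [BCHM] and [Bir1], it has an analogue in every dimension. A Galois cover with rationally connected total space is birational to a family of covers taken from a bounded collection.

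If the extension is not Galois, there is in general no group acting on $X$. The Galois closure does carry an action, but it is usually of general type, so Mori theory produces no fibration. Even for planes the classification up to Cremona transformations is described in [CM2] as widely open, already in degree three. See [FPV] and [CM1] for classes of triple planes, and [CM2] for constructions of rational multiple planes. We know of no general structure theorem in dimension at least three.

We prove here that such a theorem holds in all dimensions for indecomposable maps. These play the role of the groups of prime order in [Zh].

We work over $\mathbf C$. Let $f:X\dashrightarrow S$ be a dominant rational map of degree $N\ge2$ between projective $n$-folds. Let $Y$ be its Galois closure and $G$ its Galois group, so that birationally $S=Y/G$ and $X=Y/H$. The map is *indecomposable* if $\mathbf C(X)/\mathbf C(S)$ has no proper intermediate field. It is *quasiprimitive* if every nontrivial normal subgroup of $G$ is transitive on $G/H$. Indecomposable maps are quasiprimitive, and so are all maps with $G$ simple.

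A *$G$-fibration* is an equivariant dominant rational map $Y\dashrightarrow Z$ whose general fibre $F$ is irreducible of positive dimension. The base may be a point. We write $G_0$ for the kernel of the action on $Z$. The fibration has *complexity at most $c$* if $F$ is $G_0$-birational to a subvariety of degree at most $c$ in a projective space with a linear $G_0$-action. For given $n,N,c$, such subvarieties and actions form finitely many algebraic families.

If $Y$ is of general type, $L$ denotes the canonical divisor of its canonical model $Y_{\rm can}$. It descends to an ample $\mathbf Q$-divisor on $Y_{\rm can}/G$, and hence to models of $S$ and $X$.

**Theorem 1.** *There is a constant $c=c(n,N)$ with the following property. If $f$ is quasiprimitive and $Y$ is of general type, then at least one of the following holds.*

(I) *$Y$ has a $G$-fibration of complexity at most $c$.*

(II) *The divisor $cK_X-L$ is pseudo-effective on a smooth model of $X$. Moreover $X$ is of general type and $\operatorname{vol}(Y)\le c\operatorname{vol}(X)$.*

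There is no hypothesis on $S$, or on the degree or singularities of the branch divisor.

**Corollary 2.** *Let $X$ be rationally connected and $f$ indecomposable. Then $f$ is birationally a base change of an indecomposable map $f':X'\dashrightarrow S'$ of degree $N$, with $X'$ rationally connected, of the following form.*

*There is a fibration $S'\dashrightarrow T$, where $T$ may be a point. Over a general point of $T$, the map $f'$ restricts to a map $F/H_0\dashrightarrow F/G_0$ of degree $N$ between irreducible varieties, with Galois closure $F$. The pair $(F,G_0)$ is of one of the types in Table 1.*

**Table 1**

| Type | $F$ | Complexity |
|---|---|---|
| (a) | birational to a terminal Fano variety | at most $c(n,N)$ |
| (b) | of general type | at most $c(n,N)$ |
| (c) | not uniruled, with $\kappa(F)\le0$ | see Remark 5 (2) |

**Corollary 3.** *Let $f$ be quasiprimitive and $Y$ of general type.*

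(1) *If $X$ is covered by curves of geometric genus at most $v$, or if $\operatorname{vol}(X)\le v$, then $Y$ has a $G$-fibration of complexity at most $c(n,N,v)$.*

(2) *If $S$ is of general type, then $\operatorname{vol}(Y)\le c(n,N)\operatorname{vol}(X)$.*

All these results come from one inequality. Write $D\preceq D'$ if $D'-D$ is pseudo-effective. Call a nef and big $\mathbf Q$-divisor $A$ *spanning* if, for some $m\ge1$, the divisor $mA$ is Cartier and its sections generate $m$-jets at a general point.

**Theorem 4.** *There is a constant $c_0=c_0(n,N)$ with the following property. Let $f$ be quasiprimitive and let $A$ be a spanning divisor on a model of $S$. Let $D$ be a nef divisor on a smooth model of $Y$ with $D\preceq K_Y$. Then, on sufficiently high smooth models,*
$$D\preceq c_0\big(K_X+(n+2)A\big).$$

**Remark 5.** (1) Every map of degree $N$ from a rationally connected variety is a composite of at most $\log_2N$ maps as in Corollary 2. Theorem 1 itself fails for decomposable maps, already when $n=2$ and $N=4$ (Example 2.2).

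(2) In type (c), the nonvanishing conjecture says that $\kappa(F)=0$. It is known in dimension at most three, and a general proof is announced in [OAI]. We do not use it. We claim no bound on the complexity in type (c), except in the case treated in 4.6.

(3) It is essential that $A$ in Theorem 4 may be fractional. We shall take $A$ to be a small multiple of $L$, and there may be no big integral divisor of that size.

The difficulty is that $K_X$ sees only the ramification on one sheet of the cover, so it must be compared with its Galois conjugates. On a surface one can use the Hodge index theorem on a fibre product, as in Kulikov's work on Chisini's conjecture [Kul]. In higher dimension we count sections in a formal neighbourhood of the ramification divisor, in the spirit of [NR]. An inertia element fixes the jets coming from $S$, and these form a definite proportion of the jets coming from $X$. Plünnecke's inequality then bounds the space of products of sections with their conjugates. We use it in the form due to Petridis [Pet], which was made linear by Lecouvey [Lec].

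## §1. Preliminary results

**1.1.** Divisors are $\mathbf Q$-Cartier $\mathbf Q$-divisors. A divisor and its pull-back under a generically finite morphism are denoted by the same letter. We write $D\lesssim D'$ if $D\preceq cD'$ for a constant $c>0$ depending only on $n$ and $N$, and use $\lesssim$ in the same way for numbers. Note that $|G|\le N!$.

If $D$ is nef and $M$ is nef and big, Siu's inequality [Laz, Th 2.2.15] gives
$$D\preceq n\,\frac{D\cdot M^{n-1}}{M^n}\,M. \tag{1}$$

**1.2.** If $mA$ generates $m$-jets at a point, then $kmA$ generates $km$-jets there, as one sees by multiplying sections. A spanning divisor stays spanning after a generically finite pull-back, or after adding a nef and big divisor. An ample divisor with Seshadri constant $\varepsilon(A;x)>1$ at a smooth point is spanning [Laz, Th 5.1.17].

**Lemma 1.3.** *Let $A$ be spanning on a smooth projective $n$-fold $Z$. Let $C\to Z$ be a morphism from a smooth projective curve, passing through a general point. Then every subbundle $\mathcal K\subseteq\Omega_Z|_C$, including zero, satisfies*
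$$\deg\mathcal K\le2\big(K_Z+(n+1)A\big)\cdot C.$$
*In particular $K_Z+(n+1)A$ is pseudo-effective.*

*Proof.* Let $I$ be the ideal of the graph in $C\times Z$, so that $I/I^2=\Omega_Z|_C$. Let $I_2\subseteq I$ be the preimage of $\mathcal K$. Put
$$\mathcal Q=\Omega_Z|_C/\mathcal K,\qquad \mathfrak a_m=\sum_{a+2b>m}I^aI_2^b.$$
Locally $\mathfrak a_m$ is the ideal of monomials of weight greater than $m$, where the coordinates belonging to $\mathcal Q$ have weight $1$ and those belonging to $\mathcal K$ have weight $2$.

Thus $\mathcal O(mA)\otimes\mathcal O/\mathfrak a_m$ is a vector bundle on $C$, filtered with quotients
$$\operatorname{Sym}^a\mathcal Q\otimes\operatorname{Sym}^b\mathcal K\otimes\mathcal O_C(mA),\qquad a+2b\le m.$$
Since $\mathfrak a_m\supseteq I^{m+1}$, this bundle is generically generated by sections for divisible $m$. So its degree is nonnegative.

Divide the degree by $m$ times the rank and let $m\to\infty$. The barycentre of the simplex of exponents has coordinates $1/(n+1)$ in weight $1$, and $1/(2n+2)$ in weight $2$. Hence
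$$0\le(n+1)A\cdot C+\deg\mathcal Q+\tfrac12\deg\mathcal K.$$
As $\deg\mathcal Q=K_Z\cdot C-\deg\mathcal K$, this is the required inequality. The last assertion follows by taking $\mathcal K=0$, since a divisor which is nonnegative on all covering families of curves is pseudo-effective [BDPP]. ∎

**1.4.** Let $Z$ and $A$ be as in Lemma 1.3. The divisor $K_Z+(n+2)A$ is big, and is $\mathbf Q$-linearly equivalent to the log canonical divisor of a klt pair. By [BCHM] it has an ample model. So, after replacing $Z$ by a higher smooth model, there is a semiample and big divisor $P$ with
$$P\preceq K_Z+(n+2)A,\qquad\big(K_Z+(n+2)A\big)\cdot P^{n-1}=P^n.$$
Both properties persist on higher models. We call $P$ the *positive part*.

Fix $a$ such that $|aP|$ is base point free. A *$P$-curve* is the intersection $C$ of $n-1$ general members of $|aP|$. In characteristic zero the maximal slope of a bundle on a curve satisfies $\mu_{\max}(\operatorname{Sym}^i\mathcal E)=i\mu_{\max}(\mathcal E)$. Hence Lemma 1.3 gives
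$$A\cdot C\le P\cdot C,\qquad\mu_{\max}(\operatorname{Sym}^i\Omega_Z|_C)\le2i\,P\cdot C. \tag{2}$$
By (1),
$$D\preceq nP\quad\text{for every nef }D\preceq K_Z+(n+2)A. \tag{3}$$
In particular $A\preceq nP$.

Let $M_1,M_2$ be line bundles on $Z$, and let $I$ be the ideal of the diagonal in $Z\times Z$. Put
$$\mathcal P^k=\operatorname{pr}_{1*}\big((M_1\boxtimes M_2)\otimes\mathcal O/I^{k+1}\big).$$
This bundle has rank $\binom{k+n}{n}$. It is filtered with quotients $\operatorname{Sym}^i\Omega_Z\otimes M_1\otimes M_2$, where $0\le i\le k$. The image in $H^0(\mathcal P^k)$ of a section of $M_1\boxtimes M_2$ is its *$k$-jet*.

The next lemma is a simple estimate of Le Potier–Simpson type.

**Lemma 1.5.** *Suppose that $(M_1+M_2)\cdot P^{n-1}\le tP^n$, with $t\ge0$. If a subspace $U\subseteq H^0(\mathcal P^k)$ generates a subsheaf of rank $\rho$, then*
$$\dim U\le\rho\,\frac{P^n}{n!}\big(2k+t+(n+1)a\big)^n.$$

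*Proof.* Let $l\ge0$ be an integer, and let $\mathcal E$ be a vector bundle with $\mu_{\max}(\mathcal E|_C)\le l\,aP\cdot C$ on a $P$-curve $C$. We claim that every subsheaf $\mathcal F\subseteq\mathcal E$ of rank $\rho$ satisfies
$$h^0(\mathcal F)\le\rho\,(aP)^n\binom{l+n}{n}.$$
Take a general $Z'\in|aP|$. The sheaf $\mathcal F(-(l+1)Z')$ has no sections, since they would vanish on the $P$-curves. Therefore
$$h^0(\mathcal F)\le\sum_{i=0}^lh^0\big(\mathcal F(-iZ')|_{Z'}\big).$$
Also $\mathcal F|_{Z'}$ is a subsheaf of $\mathcal E|_{Z'}$. The claim follows by induction on the dimension, which ends with $(aP)^n$ points.

By (2), the claim applies to $\mathcal E=\mathcal P^k$ with $l=\lceil(2k+t)/a\rceil$. ∎

A product of subspaces of an algebra means the linear span of the products. We include the proof of the following form of Plünnecke's inequality (cf. [Pet], [Lec]), because our algebra will have nilpotents.

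**Lemma 1.6.** *Let $W\ne0$ and $U$ be finite-dimensional subspaces of a commutative $\mathbf C$-algebra, with $\dim WU\le\kappa\dim W$. Then there is a subspace $W'\subseteq W$ with*
$$\dim W'\ge\tfrac12\dim W,\qquad\dim W'U^2\le4\kappa^2\dim W.$$

*Proof.* Choose $0\ne E\subseteq W$ minimizing $\lambda=\dim EU/\dim E$. We show by induction on $\dim T$ that $\dim EUT\le\lambda\dim ET$ for every finite-dimensional subspace $T$.

Write $T=T'+\mathbf Ct$ and put $E'=\{e\in E:et\in ET'\}$. Then
$$\dim ET-\dim ET'=\dim E-\dim E'.$$
Multiplication by $t$ maps $EU$ onto $EUT/EUT'$ and kills $E'U$. By the minimality of $\lambda$,
$$\dim EUT-\dim EUT'\le\dim EU-\dim E'U\le\lambda(\dim E-\dim E').$$
This completes the induction. Taking $T=U$ gives $\dim EU^2\le\kappa^2\dim E$.

Now repeat the construction in a complement $W_1\subseteq W$ of the subspaces already chosen. As long as $\dim W_1>\frac12\dim W$, we have $\dim W_1U\le2\kappa\dim W_1$. The direct sum of the chosen subspaces is the required $W'$. ∎

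That small Seshadri constants produce fibrations is known from Hwang–Keum [HK]. We need an equivariant version, and prove it by the differentiation argument of [Nad] and [EKL].

**Lemma 1.7.** *Let $G$ act on a projective variety $Y$, preserving an ample divisor $L$. Suppose that $\varepsilon(L;y)<e$ at a very general point. Then $Y$ has a $G$-fibration whose general fibre $F$, of dimension $d$, satisfies $L^d\cdot F\le(de)^d$.*

*Proof.* We use points with values in an algebraically closed field $\mathbf U$ of infinite transcendence degree over $\mathbf C$. Write $k(y,\dots)\subset\mathbf U$ for the algebraic closure of $\mathbf C(y,\dots)$.

Let $y$ be a generic point of $Y$ over $\mathbf C$. Curves on $Y$ form countably many families, so there is an irreducible curve $C$ over $k(y)$ with $L\cdot C<e\operatorname{mult}_yC$. Call such a curve *short at $y$*.

*Step 1: the fibration.* A *chain* is a sequence $y_0,\dots,y_s$ in which $y_0$ is generic and each $y_{i+1}$ is a generic point, over $k(y_0,y_i)$, of a curve short at $y_i$. Let $V_i$ be the closure of $y_i$ over $k(y_0)$, and call $V_s$ the *locus* of the chain. Since $y_{i+1}$ specializes to $y_i$, every $y_i$ is generic over $\mathbf C$, and $V_i\subseteq V_{i+1}$.

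We use two operations on chains.

(i) If $V_i=V_{i+1}$, an automorphism of $\mathbf U$ over $k(y_0)$ takes $y_{i+1}$ to $y_i$. Applying it to the rest of the chain removes one step and keeps the locus.

(ii) A second chain starting at $y_s$ can be moved, by an automorphism over $k(y_s)$, so as to be independent of $y_0$ over $k(y_s)$. The two chains then concatenate to a chain whose locus contains both loci.

Choose a chain whose locus has the largest possible dimension $d\ge1$. By (i) we may assume that $s\le d$. By (ii), $V_s$ contains the locus of every chain starting at $y_s$. One of those loci has dimension $d$, since all generic points are conjugate.

Hence for $y=y_s$, and so for every generic $y$, there is a locus $V(y)$ containing the loci of all chains from $y$. By (ii) again, $V(y_i)=V(y_0)$ along every chain.

By uniqueness, $V(y)$ is defined over $\mathbf C(y)$ and $V(gy)=gV(y)$. Its Chow point therefore defines an equivariant dominant rational map $q:Y\dashrightarrow Z$. We have $y\in V(y)$, and $q$ is generically constant on $V(y_0)$. So the geometric generic fibre is $F=V(y_0)$. It is defined over $k_0=k(q(y_0))$, and each $y_i$ is a generic point of $F$ over $k_0$.

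*Step 2: the degree.* The derivations of $\mathbf U$ over $k_0$ act on $H^0(F,mL)\otimes_{k_0}\mathbf U$. Fix étale coordinates $t_l$ and a trivialization of $mL$ on an open subset of $F$, all defined over $k_0$. Suppose that a section $\sigma$ has Taylor series $\sum c_\alpha T^\alpha$ at a generic point $y$, where $T=t-t(y)$. Then $\partial\sigma$ has Taylor series
$$\sum_\alpha\partial(c_\alpha)T^\alpha-\sum_l\partial\big(t_l(y)\big)\frac{\partial\sigma}{\partial T_l}.$$
Thus a derivation lowers the order at $y$ by at most one. The values $\partial(t_l(y))$ can be prescribed freely, so a positive order can always be lowered by exactly one.

Let $\sigma\ne0$. After $\operatorname{ord}_{y_{i+1}}\sigma$ derivations we get a section which is nonzero at $y_{i+1}$. It does not vanish on the short curve joining $y_i$ to $y_{i+1}$, so its order at $y_i$ is at most $me$. Hence
$$\operatorname{ord}_{y_i}\sigma\le\operatorname{ord}_{y_{i+1}}\sigma+me.$$
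If $\sigma$ is defined over $k(y_0)$, then $\sigma(y_s)\ne0$, and so $\operatorname{ord}_{y_0}\sigma\le dme$. Therefore $h^0(F,mL)\le\binom{\lfloor dme\rfloor+d}{d}$. Let $m\to\infty$. ∎

## §2. Examples

**2.1.** All three rows of Table 1 occur for non-Galois maps between rational varieties.

(a) For $n\ge3$, multiplication of binary forms gives a map $\mathbf P^1\times\mathbf P^{n-1}\to\mathbf P^n$ of degree $n$. Here $G=S_n$ and $F=Y=(\mathbf P^1)^n$.

(b) Let $\varphi$ be a simply branched rational function of degree $N\ge4$ over $\mathbf C(t_1,\dots,t_{n-1})$. The map $(t,x)\mapsto(t,\varphi(x))$ has $G=S_N$. The fibre $F$ is a curve with $2g(F)-2=N!\,(N-3)$, however large the degrees of the coefficients of $\varphi$ may be.

(c) Multiplication by a prime $p$ on a general rational elliptic surface with a section has degree $p^2$, and $G=\mathbf F_p^2\rtimes SL_2(\mathbf F_p)$. Here $F$ is an elliptic curve and $G_0=\mathbf F_p^2$.

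**2.2.** Let $C\to C_0$ be a double cover of a fixed curve, with $C$ of large genus $\gamma$. The composite
$$X=C\times C_0\longrightarrow C_0\times C_0\longrightarrow S=\operatorname{Sym}^2C_0$$
has degree $4$. Its Galois closure is $Y=C\times C$, and $G$ is dihedral of order $8$.

Take $C_0=\mathbf P^1$. Then $X$ is ruled, so (II) of Theorem 1 fails. Every curve on $Y$ has genus at least $\gamma$, so (I) fails for any fixed $c$ once $\gamma$ is large.

Take instead $C_0$ of genus $3$, so that $S$ is of general type. Then $\operatorname{vol}(X)$ grows linearly in $\gamma$, while $\operatorname{vol}(Y)$ grows quadratically. So Corollary 3 (2) also needs a hypothesis on the monodromy.

## §3. Two estimates along the ramification divisor

In this section $f$ need not be quasiprimitive.

**3.1.** Let $A$ be a spanning divisor on a model of $S$. Let $B$ be the positive part of $K_S+(n+2)A$, and $P$ that of $K_X+(n+2)A$. Choose smooth projective models carrying these divisors, with morphisms $Y\to X\to S$ and a regular action of $G$ on $Y$. Since $K_S\preceq K_X$, (3) gives
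$$A\preceq nB,\qquad B\preceq nP. \tag{4}$$

Let $\Gamma\subset Y$ be the preimage of a $B$-curve. It is smooth and irreducible, it passes through a general point, and its numerical class is $G$-invariant. For $g\ne1$, let $D_g$ be the sum of the prime divisors of $Y$ which $g$ fixes pointwise. Put
$$\beta=B\cdot\Gamma,\qquad\tau=\sum_{g\ne1}D_g\cdot\Gamma.$$

The curve $\Gamma$ misses the divisors contracted by $Y\to S$. Along any other prime divisor, the ramification index is the order of the inertia group. Hence
$$\big(K_Y+(n+2)A\big)\cdot\Gamma=\beta+\tau. \tag{5}$$
Now $g^*P\preceq K_Y+(n+2)A$ for every $g\in G$. Together with Lemma 1.3, this gives
$$A\cdot\Gamma\le\beta,\qquad g^*P\cdot\Gamma\le\beta+\tau, \tag{6}$$
$$\mu_{\max}(\Omega_S|_\Gamma)\le2\beta,\qquad\mu_{\max}(\Omega_Y|_\Gamma)\le2(\beta+\tau). \tag{7}$$

Below, $m$ is large and divisible, and $v=P^n$ is computed on $X$. Choose a subspace $W_0\subseteq H^0(S,mA)$ which maps isomorphically onto the $m$-jets at a general point. It has dimension $\binom{m+n}{n}$. Restricting to $X\times\{x\}$ for general $x$ shows:

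$(*)$ *For any line bundle $M$ on $X$, every nonzero element of $W_0\otimes H^0(X,M)$ has order at most $m$ along the diagonal of $X\times X$.*

The first estimate says that the ramification is seen by the positive part $P$.

**Proposition 3.2.** *One has $\tau\lesssim P\cdot\Gamma$.*

*Proof.* Let $R\subset X$ be the sum of the prime divisors which are ramified over $S$ and are not contracted. Fix a line bundle $M$ on $X$, and sections $u_0,u_1$ of $M$ having orders $0$ and $1$, respectively, along each component of $R$. Put
$$\Lambda=20n,\qquad j=\Big(1+\frac1{4n}\Big)m.$$

*Step 1: an auxiliary section.* For $a,b\in W_0\otimes H^0(X,\Lambda mP)$, consider the section
$$\sigma=u_0a+u_1b$$
of $(mA+M)\boxtimes\Lambda mP$, where $u_0,u_1$ are taken on the first factor. The pairs $(a,b)$ form a space of dimension
$$\big(2\Lambda^n+o(1)\big)\frac{v\,m^{2n}}{n!^2}.$$
By Lemma 1.5 and $j\le2m$, the $(j-1)$-jets of the sections $\sigma$ form a space of dimension at most
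$$\Big(\big(1+\tfrac1{4n}\big)^n(\Lambda+5)^n+o(1)\Big)\frac{v\,m^{2n}}{n!^2}.$$
Since $(1+\frac1{4n})^{2n}<2$, some pair $(a,b)\ne0$ gives a section $\sigma$ of order at least $j$ along the diagonal. By $(*)$, both $a$ and $b$ are nonzero, and they have the same order $i\le m$.

The section $b$ comes from $S\times X$. Its leading form along the graph of $f$ is a nonzero section
$$b^{(i)}\in H^0\big(X,\operatorname{Sym}^if^*\Omega_S\otimes\mathcal O(mA+\Lambda mP)\big).$$

*Step 2: $b^{(i)}$ vanishes to order at least $j-i-1$ along $R$.* Let $k$ be its order along a component of $R$. Near a general point of this component choose analytic coordinates $(y,z)\in\mathbf C^{n-1}\times\mathbf C$ in which
$$f(y,z)=(y,z^e),\qquad e\ge2.$$
Use coordinates $(y,z,y',z')$ on $X\times X$, and put $s=z^e-z'^e$. For general $\lambda\in\mathbf C^{n-1}$, restrict everything to the surface
$$y'=0,\qquad y=\lambda s,$$
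on which $z,z'$ are coordinates.

There $a=s^ia_1$ and $b=s^ib_1$, where $a_1,b_1$ are power series in $z^e$ and $z'$. On the line $z=z'$, the series $b_1$ is the value of $b^{(i)}$ on the tangent vector $(\lambda,1)$. By generality this value has order $k$. Hence $\operatorname{mult}_0b_1\le k$.

The function $u_0$ is a unit, and $u_1$ is $z$ times a unit. So the exponents of $z$ in the initial form of $u_0a_1$ are $0$ modulo $e$, while those in the initial form of $u_1b_1$ are $1$ modulo $e$. The two forms cannot cancel, and
$$\operatorname{mult}_0(u_0a_1+u_1b_1)\le k+1.$$
On the other hand, $\sigma$ is divisible by $(z-z')^j$, and $z-z'$ divides $s$ exactly once. Thus $u_0a_1+u_1b_1$ is divisible by $(z-z')^{j-i}$. This gives $k\ge j-i-1$.

*Step 3: degrees on $\Gamma$.* Pull $b^{(i)}$ back to $\Gamma$. By Step 2, (6) and (7),
$$(j-m-1)\,R\cdot\Gamma\le3m\beta+\Lambda m\,P\cdot\Gamma.$$
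Letting $m\to\infty$ and using (4), we get $R\cdot\Gamma\lesssim P\cdot\Gamma$.

Finally, every $g\ne1$ has a conjugate $g'\notin H$. A component of $D_{g'}$ which meets $\Gamma$ is not contracted over $S$, and its inertia group is not contained in $H$. So it lies over $R$. Hence $D_g\cdot\Gamma=D_{g'}\cdot\Gamma\le R\cdot\Gamma$. Summing over $g$ proves the proposition. ∎

The second estimate compares $P$ with its conjugate under an element having a large fixed divisor.

**Proposition 3.3.** *Suppose that $\tau\ge\beta$, and that $g\ne1$ satisfies $D_g\cdot\Gamma\ge\tau/|G|$. Then $g^*P\lesssim P$.*

*Proof.* Put $V=H^0(X,mP)$. We regard $V$ as a subspace of $\mathbf C(X)$ containing $1$, by dividing by a section which vanishes on no component of $D_g$. We regard $W_0$ as a subspace of $\mathbf C(S)$, by trivializing $mA$ at the images of the generic points of $D_g$. Then $V$, $g^*V$ and $W_0$ consist of functions regular at the generic points of $D_g$.

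Embed $D_g$ in the diagonal of $Y\times Y$. Let $\mathcal O$ be the semilocal ring of $Y\times Y$ at the generic points of this copy of $D_g$, and let $\mathfrak m$ be its radical. Put
$$j=(12|G|+2)m,\qquad\mathcal J=\mathcal O/\mathfrak m^j.$$
The automorphism $g\times1$ fixes these points, so it acts on $\mathcal J$. Consider the subspaces
$$W=W_0\otimes V,\qquad V_1=V\otimes1,\qquad V_2=g^*V\otimes1$$
of $\mathcal O$. The automorphism $g\times1$ fixes every element of $W$ and carries $V_1$ to $V_2$. A bar will denote the image in $\mathcal J$.

*Step 1: if $\sigma\in WV_1V_2$ has order $i\le m$ along the diagonal, then $\bar\sigma\ne0$.* The leading form of $\sigma$ is a nonzero section of
$$\operatorname{Sym}^i\Omega_Y\otimes\mathcal O\big(m(A+2P+g^*P)\big).$$
If $\sigma\in\mathfrak m^j$, this form vanishes to order at least $j-i$ along $D_g$. Restricting to $\Gamma$ and using (6) and (7), we get
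$$(j-m)\,D_g\cdot\Gamma\le6m(\beta+\tau)\le12m|G|\,D_g\cdot\Gamma.$$
This contradicts the choice of $j$.

In particular, $(*)$ shows that $W$ injects into $\mathcal J$. So $\dim\overline W=\dim W$, and this lies between two positive constant multiples of $vm^{2n}$.

*Step 2: small growth.* The space $WV_1$ consists of sections of $m(A+P)\boxtimes mP$ on $X\times X$. Those with zero $(j-1)$-jet pull back into $\mathfrak m^j$. Lemma 1.5, applied on $X$, therefore gives
$$\dim\overline{WV_1}\lesssim vm^{2n}\lesssim\dim\overline W.$$
Applying $g\times1$ gives the same bound for $\overline{WV_2}$.

Now use Lemma 1.6 in $\mathcal J$, with $U=\overline{V_1+V_2}$. It gives a subspace $W'\subseteq W$ such that
$$\dim W'\ge\tfrac12\dim W,\qquad\dim\overline{W'V_1V_2}\lesssim vm^{2n}. \tag{8}$$

*Step 3: removing the second factor.* By $(*)$, taking $m$-jets embeds $W'$ in the space of sections of the bundle $\mathcal P^m$ attached to $mA\boxtimes mP$ on $X$. Let $\rho$ be the rank of the subsheaf which it generates. Lemma 1.5 gives $\dim W'\lesssim\rho\,vm^n$, whence $m^n\lesssim\rho$.

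Choose $w_1,\dots,w_\rho\in W'$ whose $m$-jets are linearly independent over $\mathbf C(X)$, acting through the first factor. Since $Y\to X$ is generically étale, their $m$-jets on $Y\times Y$ are independent over $\mathbf C(Y)$.

Let $\varphi_1,\dots,\varphi_\rho\in V\cdot g^*V$ be not all zero. Then $\sum(\varphi_k\otimes1)w_k$ belongs to $W'V_1V_2$ and has order at most $m$ along the diagonal. By Step 1 it is nonzero in $\mathcal J$. So (8) gives $\rho\dim(V\cdot g^*V)\lesssim vm^{2n}$, and hence
$$\dim(V\cdot g^*V)\lesssim vm^n. \tag{9}$$

*Step 4: volumes.* Fix $m_0$ such that $|m_0P|$ is base point free and birational on $X$. The products of its sections with their conjugates under $g$ form a base point free subsystem of $|m_0(P+g^*P)|$ on $Y$. The resulting morphism has degree at most $|H|$ onto its image.

For $m=km_0$, the Hilbert function of that image in degree $k$ is at most $\dim(V\cdot g^*V)$. Thus (9) gives $(P+g^*P)^n\lesssim v$. In particular $g^*P\cdot P^{n-1}\lesssim P^n$ on $Y$, and (1) finishes the proof. ∎

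## §4. The proofs of Theorems and Corollaries

**4.1. Proof of Theorem 4.** Keep the notation of 3.1. We first find a nef and big divisor $M$ on a model of $S$ with
$$P\lesssim M\lesssim P. \tag{10}$$

If $\tau<\beta$, then $P\cdot\Gamma\le2\beta$ by (6). So $P\lesssim B$ by (1), and by (4) we may take $M=B$.

If $\tau\ge\beta$, choose $g\ne1$ with $D_g\cdot\Gamma\ge\tau/|G|$. Proposition 3.3 applies to $g$ and to all its conjugates. The elements of $H$ fix $P$. By quasiprimitivity, $H$ and the conjugates of $g$ generate $G$, so every $h\in G$ is a product of at most $|G|$ such elements. Since pull-back preserves $\preceq$, it follows that $h^*P\lesssim P$ for all $h\in G$. The divisor $M=\sum_hh^*P$ descends to $Y/G$ and satisfies (10).

Now $A'=A+M$ is spanning. Let $B',P',\Gamma',\beta',\tau'$ be the data of 3.1 for $A'$, on higher models. We have
$$P'\cdot P^{n-1}\le\big(K_X+(n+2)A'\big)\cdot P^{n-1}=P^n+(n+2)M\cdot P^{n-1}\lesssim P^n.$$
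Using (1), (10) and (4), we obtain
$$P'\lesssim P\lesssim M\preceq A'\lesssim B'\lesssim P'.$$
Proposition 3.2, applied to $A'$, now gives $\tau'\lesssim P'\cdot\Gamma'\lesssim\beta'$.

Let $D\preceq K_Y$ be nef. By (5), $D\cdot\Gamma'\le\beta'+\tau'\lesssim B'\cdot\Gamma'$. So (1) yields
$$D\lesssim B'\lesssim P\preceq K_X+(n+2)A.$$
This proves Theorem 4. ∎

By [HM] and [Tak], there is an integer $m_n$ such that $|m_nK|$ is birational on every smooth projective $n$-fold of general type.

**Lemma 4.2.** *Let $Y$ be of general type. Suppose that $\varepsilon(L;x)\le r$ at a very general point $x\in Y_{\rm can}/G$. Then $Y$ has a $G$-fibration of complexity at most $c(n,N,r)$.*

*Proof.* The quotient map is étale over $x$. The preimage of a curve through $x$ has $|G|$ times its degree, and has the same multiplicity at each point $y$ over $x$. Hence $\varepsilon(L;y)<e=|G|r+1$.

Lemma 1.7 gives a $G$-fibration of $Y_{\rm can}$ with $L^d\cdot F\le(de)^d$. On a resolution, $m_nL$ is the sum of the mobile part of $|m_nK_Y|$ and an effective divisor. So $|m_nK_Y|$ maps a general $F$ birationally onto a variety of degree at most $(m_nde)^d$. The group $G$ acts linearly on $H^0(m_nK_Y)$, and the lemma follows. ∎

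**4.3. Proof of Theorem 1.** Put $r=2(n+2)c_0$. If $\varepsilon(L;x)\le r$ at every smooth point of $Y_{\rm can}/G$, then Lemma 4.2 gives (I).

Otherwise $A=L/r$ is spanning, by 1.2. Theorem 4 with $D=L$ gives
$$L\preceq c_0K_X+\tfrac12L.$$
Both sides come from $X$, so $L\preceq2c_0K_X$ on $X$. Hence $K_X$ is big and
$$\operatorname{vol}(Y)\le|H|\,(2c_0)^n\operatorname{vol}(X).$$
After enlarging $c$, this is (II). ∎

**4.4. Proof of Corollary 2.** We first find a $G$-fibration $Y\dashrightarrow Z$ with fibre in Table 1.

If $Y$ is uniruled, the equivariant minimal model program ends with a $G$-Mori fibre space [BCHM], [Pro]. Its general fibre $F$ is a terminal Fano variety on which $G_0$ acts regularly. By [Bir1], a bounded multiple of $-K_F$ is very ample of bounded degree. This is type (a).

If $Y$ is of general type, then (I) of Theorem 1 holds, because $X$ is not of general type. The general fibre is again of general type, and we are in type (b).

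In the remaining case $Y$ is not uniruled and $\kappa(Y)<n$. Take the Iitaka fibration if $\kappa(Y)\ge0$, and the map to a point otherwise. This is type (c).

Suppose now that $G_0\ne1$. Then $G_0H=G$, so $T=Z/G$ equals $Z/H$. Put $H_0=H\cap G_0$. The general fibres of $X$ and $S$ over $T$ are birational to $F/H_0$ and $F/G_0$. The group $G_0$ acts faithfully and transitively on $G/H=G_0/H_0$. So the induced map has degree $N$ and Galois closure $F$, and we take $f'=f$.

Suppose that $G_0=1$. Then $\mathbf C(Y)=\mathbf C(S)\,\mathbf C(Z)$, and $f$ is a base change of $Z/H\dashrightarrow Z/G$. This map is indecomposable of degree $N$. Its source is dominated by $X$, so it is rationally connected, and it has smaller dimension. We conclude by induction on $n$. ∎

**4.5. Proof of Corollary 3.** For (1), we may assume that (II) of Theorem 1 holds.

A general member $C$ of a covering family of curves of genus at most $v$ satisfies $K_X\cdot C\le2v-2$ on any smooth model. Hence $L\cdot C\le2cv$, which bounds $\varepsilon(L;x)$ at a very general point of $Y_{\rm can}/G$. If instead $\operatorname{vol}(X)\le v$, then $\varepsilon(L;x)^n\le\operatorname{vol}(Y)\le cv$. In both cases Lemma 4.2 applies.

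For (2), let $A$ be the mobile part of $|m_nK_S|$ on a resolution. It generates $1$-jets at a general point, so it is spanning. Also $A\preceq m_nK_X$. Theorem 4 gives $L\lesssim K_X$, and we take volumes. ∎

**4.6. Final remark.** Suppose that $X$ is rationally connected, and that $Y$ has a $G$-equivariant model $Y_0$ with canonical singularities and $K_{Y_0}\sim_{\mathbf Q}0$. Then $(Y,G)$ itself has complexity at most $c(n,N)$.

Indeed, $Y_0/G$ with its branch boundary is a rationally connected, $(1/|G|)$-log canonical pair with $\mathbf Q$-trivial log canonical divisor. By [Bir2], the varieties underlying such pairs are bounded up to isomorphism in codimension one. So $Y_0/G$ is isomorphic in codimension one to a variety $S_1$ carrying a very ample divisor $E$ with $E^n\lesssim1$.

On a smooth $G$-model of $Y$ over $S_1$, the system $|K_Y+(n+2)E|$ is birational, by the usual application of Nadel vanishing, and $G$ acts linearly on its sections. The normalization of $S_1$ in $\mathbf C(Y)$ has $\mathbf Q$-trivial canonical divisor. Hence the volume of this system is at most $|G|(n+2)^nE^n$, as required.

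For $n\le3$ such a model $Y_0$ exists whenever $Y$ is not uniruled and $\kappa(Y)\le0$. Consider therefore the indecomposable maps of degree $N$ from rationally connected threefolds. Outside finitely many families up to birational equivalence, their Galois closures have a $G$-fibration over a curve or a surface, with fibre as in Table 1.
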